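\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Defi}[Thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oB}{\overline{B}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The area is good enough for every family of flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantini, M\"oller and Zachhuber showed that Chern--Weil theory applies
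to the area metric on strata of $k$-differentials, and Nguyen treated their
subvarieties. These are families of flat cone surfaces with finite holonomy.
We remove this restriction. For arbitrary real cone angles and any family of
pointed curves with a normal crossing compactification, all powers of the
curvature form are closed currents with integrable coefficients.

We compute their cohomology classes as a finite sum over boundary strata.
For $k$-differentials this gives back the powers of the tautological class.
In general there are correction terms that no blow-up removes. We also show
that, already for abelian differentials, a change of compactification cannot
make the metric good in the sense of Mumford.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By a flat surface we mean a compact oriented surface with a euclidean metric
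that has finitely many cone points. If its rotational holonomy is finite,
the metric is $|q|^{2/k}$ for some $k$-differential~$q$, and the area yields
a hermitian metric on the tautological bundle $\cO(-1)$ over the stratum
$\PP\Omega^k\cM_{g,n}(\mu)$. This metric is singular at the boundary.
Costantini, M\"oller and Zachhuber \cite[Theorem~1.4]{CMZ} proved that the
powers of its curvature form are nevertheless closed currents on the
multi-scale compactification, and that they represent the powers of
$c_1(\cO(-1))$. Koziarz and Nguyen \cite{KN20} derived such a statement for
certain linear subvarieties from results of Koll\'ar in Hodge theory. Nguyen
\cite{Ngu25} proved the top degree statement for arbitrary subvarieties.

Finite holonomy forces the cone angles to be rational, and in positive genus
it typically holds only on a null set of $\cM_{g,n}$. Beyond this case,
volumes in genus zero are computed for real angles in \cite{KN18,Ngu23}.
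Sauvaget \cite{Sau20} obtains the volumes of Veech's moduli spaces
\cite{Vee93} for rational non-integral angles by letting $k\to\infty$, and he
points out that extending \cite{CMZ} to general families of flat surfaces is
delicate. Another large~$k$ limit of the area metric, leading to
Weil--Petersson forms, is studied in \cite{TWZ26}.

We extend the theorem of \cite{CMZ} to all cone angles, all holonomies and
all families. The holonomy may vary in the family, so neither holomorphic
period coordinates nor a variation of Hodge structure are at hand. Moreover
the curvature has no sign in general, so the pluripotential methods of
\cite{BBHJ22} do not apply directly.

\medskip
\paragraph{\bf The metric}
Fix $g\ge0$, $n\ge1$ and real numbers $a_1,\dots,a_n>0$ with sum $2g-2+n$.
Their positivity is exactly the condition for finite area. By \cite{Tro86},
every $(X,z_1,\dots,z_n)\in\cM_{g,n}$ carries a conformal flat metric with
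cone angle $2\pi a_i$ at~$z_i$, unique up to scale. Given a coordinate~$z$
centered at~$z_1$, we scale the metric to be $(1+o(1))|z|^{2a_1-2}|dz|^2$ and
let $h(dz)$ be its total area. Then $h(c\,dz)=|c|^{2a_1}h(dz)$. Thus
$h^{1/a_1}$ is a hermitian metric on the cotangent line bundle~$\LL_1$, whose
first Chern class is~$\psi_1$. We study the form
\[
\Theta=-dd^c\log h,\qquad d^c=\tfrac{i}{4\pi}(\bar\partial-\partial),
\]
on $\cM_{g,n}$. If $a_i=1+m_i/k$ and $q=(cz^{m_1}+\cdots)\,dz^k$ is of type
$\mu=(m_1,\dots,m_n)$, then
\begin{equation}\label{eq:areaq}
\area(|q|^{2/k})=|c|^{2/k}\,h(dz).
\end{equation}
Hence $k\Theta$ restricts on $\PP\Omega^k\cM_{g,n}(\mu)$ to the curvature form
considered in \cite{CMZ}.

\medskip
\paragraph{\bf Weights of boundary strata}
Let $\Gamma$ be a stable graph with vertices~$V$ and edges~$E$, and let $v_1$
be the vertex carrying the first leg. For a vertex of genus~$g_v$ and
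valence~$n_v$, legs included, put
$b_v=2g_v-2+n_v-\sum_{i\text{ at }v}a_i$. Given edge lengths $\ell_e>0$, there
is a unique $f^0\in\RR^V$ with
\begin{equation}\label{eq:laplace}
f^0_{v_1}=0,\qquad \sum_{e=vv'}\frac{f^0_v-f^0_{v'}}{\ell_e}=b_v
\quad\text{for all }v\in V .
\end{equation}
This function replaces the level function of a multi-scale differential. The
\emph{depth} of the first point below the top level is
\[
\delta_\Gamma(\ell)=\max_{v\in V}f^0_v .
\]
We allow edges of length zero by contracting them.

A \emph{family} is a connected compact complex orbifold~$\oB$ with a normal
crossing divisor~$D$ and a holomorphic map $\oB\to\oM_{g,n}$ that sends
$B=\oB\smallsetminus D$ to $\cM_{g,n}$. Let $\iota\colon D^{(r)}\to\oB$ be the
orbifold of points of~$\oB$ together with an ordered tuple of $r$ distinct
local branches of~$D$ through the point, so $D^{(0)}=\oB$. Let
$\nu=(\nu_1,\dots,\nu_r)$ be the first Chern classes of the normal bundles of
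these branches.

Consider a general point of a connected component~$Z$ of~$D^{(r)}$. Let $x_j$
be an equation of the $j$-th branch and let $\Gamma$ be the dual graph of the
fiber. The smoothing parameter of the node~$e$ is a unit times a monomial
$\prod_jx_j^{k_{ej}}$. For $\lambda,p\in\RR^r$ and
$\lambda_j^+=\max(\lambda_j,0)$ we define
\begin{align}
\delta_Z(\lambda)&=\delta_\Gamma\Bigl(\bigl(\textstyle\sum_jk_{ej}\lambda_j^+
\bigr)_{e\in E}\Bigr),\nonumber\\
w_Z(p)&=1-\chi\bigl(\{\lambda\in\RR^r:\ \delta_Z(\lambda)>
\langle p,\lambda\rangle\}\bigr).\label{eq:w}
\end{align}
Here $\chi$ is the Euler characteristic of singular homology. It is finite
because the set is semialgebraic. We will see that, up to a null set, the
\emph{weight}~$w_Z$ is bounded and has bounded support. For $r=0$ it
equals~$1$.

\medskip
\paragraph{\bf The currents}
We can now state the main result.

\begin{Thm}\label{thm:main}
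For all cone angles, every family~$\oB$ and every $d\ge1$, the form $\Theta^d$
has locally integrable coefficients on~$\oB$ and defines a closed
current~$[\Theta^d]$. In $H^*(\oB,\RR)$ we have
\begin{equation}\label{eq:main}
\sum_{d\ge0}\frac{[\Theta^d]}{d!}
=e^{a_1\psi_1}\sum_{r\ge0}\frac1{r!}\sum_{Z\subset D^{(r)}}
\iota_*\int_{\RR^r}w_Z(p)\,e^{-\langle p,\nu\rangle}\,dp .
\end{equation}
The same holds for real linear combinations of the forms~$\Theta$ attached to
different angles and different marked points, with $a_1\psi_1$ and $\delta_Z$
replaced by the corresponding linear combinations.
\end{Thm}

By polarization, the last statement determines all mixed products. For
$\oB=\oM_{g,n}$ the right hand side of~\eqref{eq:main} is the tautological
class
\[
e^{a_1\psi_1}\sum_\Gamma\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}
\int_{\RR^{E}}w_\Gamma(p)\,\exp\Bigl(\sum_{e\in E}p_e(\psi_e'+\psi_e'')\Bigr)dp,
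\]
where $\iota_\Gamma$ is the gluing map and $\psi_e',\psi_e''$ are the cotangent
classes at the node~$e$.

Each irreducible component~$D_j$ of~$D$ corresponds to a component~$Z$
of~$D^{(1)}$. We put $c_j=\delta_Z(1)$ and
\[
\xi=a_1\psi_1-\sum\nolimits_jc_j[D_j].
\]

\begin{Cor}\label{cor:linear}
The current $[\Theta]$ represents~$\xi$. If every $\delta_Z$ is linear on
$\RR^r_{\ge0}$, then $[\Theta^d]$ represents $\xi^d$ for all~$d$.

This condition holds if $a_i=1+m_i/k$ and the family factors through the
incidence variety compactification of $\PP\Omega^k\cM_{g,n}(\mu)$. In that case
$k\xi=c_1(\cO(-1))$.
\end{Cor}

For the multi-scale compactification this is \cite[Theorem~1.4]{CMZ}. For a
resolution of a subvariety of a stratum and $d=\dim B$ it is the formula of
\cite{Ngu25}. Our proof uses neither result.

One might hope for two stronger statements: that the currents are always the
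powers of a single class on a suitable compactification, and that on a stratum
the metric becomes good in the sense of \cite{Mum77} once the
compactification is chosen well. Both are false.

\begin{Prop}\label{prop:sharp}
\begin{itemize}
\item[i)] Let $(g,n)=(1,2)$ and $a=(1+\beta,1-\beta)$ with $0<\beta<1$. Then
every family $\oB$ with $B=\cM_{1,2}$ satisfies
\[
\int_B\Theta^2=\frac{2\beta-3\beta^2}{24}<\int_{\oB}\xi^2 .
\]
\item[ii)] Let $B$ be a component of a projectivized stratum of finite area
$k$-differentials. Suppose that one of its multi-scale boundary points has two
levels and a single horizontal edge, which lies on the lower level. (An example
is $k=1$, $\mu=(2)$.) Then the area metric is not good for any extension of
$\cO(-1)$ to any algebraic normal crossing compactification of~$B$ with
projective coarse space.
\end{itemize}
\end{Prop}

\paragraph{\bf The method}
We estimate only \emph{first} derivatives of $\log h$, by comparing the surface
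with an electrical network. They turn out to be bounded in a logarithmic frame
and definable in an o-minimal structure. Every integral of a product of
curvature forms is then controlled by the volume of a bounded set, counted
with bounded multiplicity. A rescaling finally concentrates the singular part
of the curvature on the boundary strata.

Several ingredients have precedents. Networks govern the asymptotics of height
pairings in \cite{HdJ15}. Our tame forms are modeled on the semialgebraic forms
of Kontsevich and Soibelman, see \cite{HLTV11}. The weights are signed
Duistermaat--Heckman densities as in \cite{KT93}, and~\eqref{eq:main} is akin
to Aluffi's formula for Segre classes \cite{Alu16}. The phenomenon behind
Proposition~\ref{prop:sharp}~i) was discovered in \cite{BKK16} for the line
bundle of Jacobi forms.

\section{Flows on graphs and tame forms}\label{sec:prelim}

\subsection{Flows}
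Orient the edges of a stable graph~$\Gamma$, and write $e^+$ and $e^-$ for the
initial and terminal vertex of~$e$. For $s\in\RR^E$ let
$(\dv s)_v=\sum_{e^+=v}s_e-\sum_{e^-=v}s_e$. We write $\|\cdot\|$ for the sum of
the absolute values of the entries of a vector.

\begin{Lemma}\label{le:network}
Let $\ell\in\RR^E_{>0}$ and $\ve\in\RR^E$, and let $b\in\RR^V$ have sum zero.
The system
\[
\dv s=b,\qquad f_{v_1}=0,\qquad f_{e^+}-f_{e^-}=\ell_es_e+\ve_e
\]
has a unique solution. If $\ve=0$, then $|s_e|\le\|b\|$. If $b=0$, then
$|f_v-f_{v'}|\le\|\ve\|$ and $|\ell_es_e|\le2\|\ve\|$.
\end{Lemma}

\begin{proof}
Let $c\in(\min f,\max f)$ be different from all~$f_v$. The total flow leaving
$\{f>c\}$ is $\sum_{f_v>c}b_v$. If $\ve=0$, every edge crossing the level~$c$
contributes positively, and edges with $f_{e^+}=f_{e^-}$ carry no flow. This
gives the first bound.

If $b=0$, some edge crossing the level~$c$ contributes non-positively. For this
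edge $|f_{e^+}-f_{e^-}|\le|\ve_e|$. The intervals spanned by such edges cover
$[\min f,\max f]$, which gives the other two bounds. They imply uniqueness, and
existence follows by counting dimensions.
\end{proof}

From now on $b$ is the vector from the introduction and $(f^0,s^0)$ is the
solution for $\ve=0$. This agrees with~\eqref{eq:laplace}.

\begin{Lemma}\label{le:f0}
The functions $f^0_v$ on $\RR^E_{>0}$ are smooth, rational, homogeneous of degree
one and have bounded gradient. Their continuous extension to a face of
$\RR^E_{\ge0}$ is the solution for the contracted graph. In particular
$\delta_\Gamma$ is semialgebraic and Lipschitz on $\RR^E_{\ge0}$.
\end{Lemma}

\begin{proof}
Cramer's rule gives smoothness and rationality, and uniqueness gives
homogeneity. The derivative of $(f^0,s^0)$ with respect to~$\ell_e$ solves the
system with $b=0$ in which the only non-zero entry of~$\ve$ is $\ve_e=s^0_e$.
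So Lemma~\ref{le:network} bounds the gradient. When $\ell$ approaches a face,
the bounded flows~$s^0$ subconverge. The limit solves the contracted system,
since $b_v$ is additive under contraction.
\end{proof}

\subsection{Tame forms}
\emph{Definable} means definable in $\RR_{\mathrm{an},\exp}$. This structure
contains the semialgebraic functions, $\exp$, $\log$, and the restrictions of
real analytic functions to compact boxes. It is o-minimal \cite{DM94}. We use
the following standard facts \cite{Dri98}.
\begin{itemize}
\item Compositions and partial derivatives of definable functions are definable.
\item A definable function is $C^1$ outside a closed definable null set.
\item In a definable family of sets the number of connected components is
bounded.
\item For definable $A\neq\emptyset$ we have
$\dim(\overline A\smallsetminus A)<\dim A$, and definable maps do not increase
dimension.
\end{itemize}
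Using $e^{-1/x}$ one builds smooth definable bump functions. We fix a smooth
definable $\kappa\colon\RR\to[0,1]$ that is $1$ on $(-\infty,1]$ and $0$ on
$[2,\infty)$.

A \emph{chart} of $\oB$ is an orbifold chart~$U$ with coordinates
$x_1,\dots,x_N$, vanishing at its center, in which $D=\{x_1\cdots x_r=0\}$. We
shrink charts around their center whenever convenient. We write
$U^*=U\smallsetminus D$ and $\theta_j=\arg x_j\in(-\pi,\pi]$.

\begin{Defi}
A form on $U^*$ is \emph{tame} if it agrees almost everywhere with a finite sum
of terms $c\,d\varphi_1\wedge\dots\wedge d\varphi_m$, where $c$ is bounded and
measurable and the $\varphi_i$ are bounded and definable. Forms depending on a
parameter~$R$ are \emph{uniformly tame} if the number of terms and the bounds do
not depend on~$R$, and the $\varphi_i$ are definable as functions of $(x,R)$. A
form on~$B$ is tame if it is tame in a chart around every point of~$\oB$.

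A one-form on $U^*$ is \emph{admissible} if it is a combination of the forms
$d\log|x_j|$ for $j\le r$ and $d\re x_j$, $d\im x_j$ for $j\le N$, with bounded
definable coefficients.
\end{Defi}

Tame forms constitute an algebra, which contains the smooth forms on~$\oB$ and,
in a chart, the forms~$d\theta_j$.

\begin{Lemma}\label{le:tame}
\begin{itemize}
\item[i)] Tame forms have integrable coefficients. For uniformly tame forms the
$L^1$-norms are bounded independently of~$R$.
\item[ii)] If $u$ is smooth on $U^*$ and $du$ is admissible, then $dd^cu$ is tame.
\end{itemize}
\end{Lemma}

\begin{proof}
For i), wedging with constant forms reduces the claim to
$d\varphi_1\wedge\dots\wedge d\varphi_{2N}$. Let $O$ be the open set where
$\varphi=(\varphi_1,\dots,\varphi_{2N})$ is $C^1$ with non-zero Jacobian. The
fibers of $\varphi|_O$ are discrete and form a definable family. So they have at
most $M$ points, with $M$ independent of~$R$. By change of variables,
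\[
\int|d\varphi_1\wedge\dots\wedge d\varphi_{2N}|\le M\prod\nolimits_i2\sup|\varphi_i| .
\]

For ii), apply the complex structure to~$du$. This writes $d^cu$ as a
combination of $d\theta_j$, $d\re x_j$ and $d\im x_j$ with bounded definable
coefficients. Now differentiate on the open set where all these functions
are~$C^1$.
\end{proof}

\section{The area near a stable curve}\label{sec:area}

Let $X_0$ be a stable pointed curve with dual graph~$\Gamma$, and let
$(X_y)_{y\in U}$ be its Kuranishi family, see \cite[Chapter~XI]{ACG11}. The
coordinates~$y$ include a smoothing parameter~$t_e$ for each node. We put
$\ell_e=-\log|t_e|^2$ and choose a relative coordinate~$z$ at each marked point.
The aim of this section is the following statement.

\begin{Prop}\label{prop:area}
The function $\log h(dz)$ is smooth on $U^*$, its differential is admissible,
and
\[
\log h(dz)=\delta_\Gamma(\ell)+O\bigl(\log(2+\|\ell\|)\bigr).
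\]
\end{Prop}

The proof has three steps. We construct flat metrics on the thick parts, glue
them across the necks, and add up the areas.

\medskip
\paragraph{\bf Step 1: The thick parts}
Choose a meromorphic section~$\omega$ of the relative dualizing sheaf whose
divisor is supported on disjoint sections~$P_j$ that avoid the nodes and the
marked points. To obtain it, twist the dualizing sheaf by many sections, take a
general section on~$X_0$, and extend it over~$U$.

After rescaling coordinates, which changes $\ell_e$ and $\log h(dz)$ by
constants, the family is given near the node~$e$ by
\[
\zeta_+\zeta_-=t_e,\qquad|\zeta_\pm|<4,
\]
with $\zeta_\pm$ a coordinate on the side of~$e^\pm$. We may assume that these
regions, the discs $|z|<4$ and the $P_j$ are pairwise disjoint. The
\emph{neck} of~$e$ is the set $|\zeta_\pm|<1$. Removing the necks leaves compact
bordered surfaces~$X_v$, which vary smoothly over all of~$U$.

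We look for the flat metric in the form $e^H|\omega|^2$ with $H=2\re\int\eta$.
For $y\in U$ and $s\in\RR^E$ with $\dv s=b$, we claim that there is a unique
section $\eta=\eta(y,s)$ of the dualizing sheaf of~$X_y$, with at most simple
poles at the $z_i$ and the~$P_j$, such that
\begin{itemize}
\item its residues are $a_i-1$ at $z_i$ and $-\ord_{P_j}\omega$ at $P_j$,
\item its integral over the circle $|\zeta_+|=1$ at the node $e$ is $2\pi is_e$,
\item its periods on each $X_v$ are purely imaginary.
\end{itemize}

Indeed, since $n\ge1$, the sections with at most these poles form a holomorphic
vector bundle over~$U$. Assign to such a section its residues, its integrals
over the circles, and the real parts of its periods over $2g_v$ standard cycles
on each~$X_v$. The first two sets of data satisfy one linear relation for
each~$v$, given by the residue theorem. This defines a real linear map to a
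fixed vector space, depending real analytically on~$y$. For $y=0$ it is
bijective, by the classical theory of differentials of the third kind on the
components of the normalization. So it is bijective for all~$y$ after
shrinking~$U$. For our data the relation at~$v$ reads
\[
(\dv s)_v=\sum_{P_j\in X_v}\ord_{P_j}\omega-\sum_{i\text{ at }v}(a_i-1)=b_v .
\]
Since the residues and the $s_e$ are real, the periods around the poles and the
boundary circles are imaginary too. This proves the claim.

We call a function of $(y,s)$ \emph{analytic} if it is real analytic on
$U\times\{\dv s=b\}$, including the locus where some $t_e$ vanish. By
construction $\eta$ is analytic, and it is affine in~$s$. On $X_v$ we let
$H_v=2\re\int\eta$, starting from a fixed section. This function is single
valued, and $e^{H_v}|\omega|^2$ is a flat metric on~$X_v$. It has the required
cone angles and is regular at the~$P_j$.

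Its area $A_v(y,s)$ is positive and analytic. Indeed, outside the discs $|z|<1$
we integrate a real analytic density over a real analytic family of compact
bordered surfaces. On the disc around $z_i$ the metric is
$|z|^{2a_i-2}|\sum_{m\ge0}C_{i,m}z^m|^2|dz|^2$ with analytic coefficients and
$C_{i,0}\ne0$. Its area is $\pi\sum_m|C_{i,m}|^2/(a_i+m)$, which is analytic by
the Cauchy estimates on $|z|=2$.

\medskip
\paragraph{\bf Step 2: Gluing}
Near the node~$e$ we have the Laurent expansion
\[
\eta=\Bigl(s_e+\sum_{m>0}(\eta_m\zeta_+^m+\eta_{-m}\zeta_-^m)\Bigr)
\frac{d\zeta_+}{\zeta_+}
=s_e\frac{d\zeta_+}{\zeta_+}+d\Lambda_e,\quad
\Lambda_e=\sum_{m>0}\frac{\eta_m\zeta_+^m-\eta_{-m}\zeta_-^m}{m}.
\]
The coefficients $\eta_{\pm m}$ are Cauchy integrals over $|\zeta_\pm|=3$. They
are therefore analytic, affine in~$s$, and of size $O(3^{-m})$, locally
uniformly on a complexification of the parameter space. Near the circle
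$|\zeta_\pm|=1$ we thus have
\[
H_{e^\pm}=\pm s_e\log|\zeta_\pm|^2+2\re\Lambda_e+\gamma_e^\pm .
\]
Evaluation at $\zeta_\pm=1$ shows that $\gamma_e^\pm(y,s)$ is analytic and affine
in~$s$. Put $\gamma_e=\gamma_e^--\gamma_e^+$. For $y\in U^*$, the rescaled
metrics $e^{f_v+H_v}|\omega|^2$ continue across the necks to a flat metric
on~$X_y$ as soon as
\begin{equation}\label{eq:glue}
\dv s=b,\qquad f_{v_1}=0,\qquad f_{e^+}-f_{e^-}=\ell_es_e+\gamma_e(y,s).
\end{equation}
Up to scale, this is then the metric that defines~$h$.

\begin{Lemma}\label{le:glue}
After shrinking $U$, the system~\eqref{eq:glue} has a unique solution for every
$y\in U^*$, which is smooth and definable in~$y$. The functions $s_e$ and
$f_v-f_v^0(\ell)$ are bounded. The forms $df_v$, $ds_e$ and $\ell_e\,ds_e$ are
admissible.
\end{Lemma}

\begin{proof}
Let $\gamma'_e$ be the linear part of $\gamma_e$ in~$s$. For $\ve\in\RR^E$
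consider the system
\begin{equation}\label{eq:lin}
\dv\dot s=0,\qquad\dot f_{v_1}=0,\qquad
\dot f_{e^+}-\dot f_{e^-}=\ell_e\dot s_e+\gamma'_e(\dot s)+\ve_e .
\end{equation}
By Lemma~\ref{le:network}, a solution satisfies
$\|\dot f\|+\sum_e\ell_e|\dot s_e|\le C(\|\dot s\|+\|\ve\|)$, with $C\ge1$
independent of~$y$. Shrink $U$ so that all $\ell_e\ge2C$. Then
\begin{equation}\label{eq:linbound}
\|\dot f\|+\sum\nolimits_e\ell_e|\dot s_e|\le2C\|\ve\| .
\end{equation}
By counting dimensions, \eqref{eq:lin} and~\eqref{eq:glue} are uniquely
solvable. By Cramer's rule the solutions are smooth and definable.

The pair $(f-f^0,s-s^0)$ solves~\eqref{eq:lin} for $\ve=\gamma(y,s^0)$. Since
$s^0$ is bounded by Lemma~\ref{le:network}, so are $s$ and $f-f^0$.
Differentiating~\eqref{eq:glue} shows that $(df,ds)$ solves~\eqref{eq:lin} for
the admissible forms $\ve_e=s_e\,d\ell_e+d_y\gamma_e$. By~\eqref{eq:linbound},
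the linear map $\ve\mapsto(\dot f_v,\dot s_e,\ell_e\dot s_e)$ has bounded
definable entries. This gives the last claim.
\end{proof}

\paragraph{\bf Step 3: Adding up the areas}
Since $s$ is bounded, analytic functions of $(y,s)$ become bounded definable
functions on~$U^*$ with admissible differential. The thick part $X_v$ has area
$e^{f_v}A_v$. This function is definable and comparable to $e^{f_v}$, and its
logarithmic differential is admissible.

On the neck of~$e$ the metric is
$e^{f_{e^+}}|\zeta_+|^{2s_e}|G|^2|d\zeta_+/\zeta_+|^2$, where
\[
G=e^{\Lambda_e+\gamma_e^+/2}\,\frac{\omega}{d\zeta_+/\zeta_+}
=\sum_{m\ge0}G_m\zeta_+^m+\sum_{m>0}G_{-m}\zeta_-^m .
\]
The function $|G|$ is bounded away from zero on the neck, because $\omega$
generates the dualizing sheaf there. As before, the $G_m$ are analytic and of
size $O(2^{-|m|})$. Substitute $|\zeta_+|^2=e^{-\tau}$ and integrate over the
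angle. The area of the neck becomes $\pi e^{f_{e^+}}I(\ell_e,s_e,y,s)$, where
\begin{gather*}
I(L,\sigma,y,s)=\int_0^Le^{-\sigma\tau}M(\tau,L,y,s)\,d\tau,\\
M=\sum_{m\ge0}|G_m|^2e^{-m\tau}+\sum_{m>0}|G_{-m}|^2e^{-m(L-\tau)} .
\end{gather*}

We first check that $I$ is definable for $L\ge1$ and $(\sigma,y,s)$ in a compact
box. Termwise integration gives
\[
I=\sum_{m\ge0}|G_m|^2\,\frac{1-e^{-(m+\sigma)L}}{m+\sigma}
+e^{-\sigma L}\sum_{m>0}|G_{-m}|^2\,\frac{1-e^{-(m-\sigma)L}}{m-\sigma},
\]
where a fraction with denominator zero stands for~$L$. Each term is definable.
The terms with $m>\sup|\sigma|+1$ add up to $I_1+e^{-\sigma L}I_2$, with $I_1$ and
$I_2$ real analytic in $(e^{-L},\sigma,y,s)$, also at $e^{-L}=0$. Hence $I$ is
definable.

Next let $J=\int_0^Le^{-\sigma\tau}d\tau$. Since $L\ge1$ and $\sigma$ is bounded,
there is $c>0$ with
\begin{equation}\label{eq:J}
c\max(1,e^{-\sigma L})\le J\le L\max(1,e^{-\sigma L}).
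\end{equation}
For $0\le\tau\le L$, the function $M$ and its first derivatives in $L$, $y$ and
$s$ are bounded. Thus $I$ and its first derivatives in $L$, $y$ and $s$ are
$O(J)$, while $\partial I/\partial\sigma=O(LJ)$. For $L=\ell_e$ the function $M$
is an average of $|G|^2$, so $I$ is comparable to~$J$. It follows that
\[
d\log I(\ell_e,s_e,y,s)
\]
is a combination of $d\ell_e$, $\ell_e\,ds_e$ and the differentials of the
coordinates of $(y,s)$, with bounded definable coefficients. By
Lemma~\ref{le:glue} it is admissible.

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Since $f_{v_1}=0$, we have
\[
h(dz)=|C_{1,0}|^{-2}\Bigl(\sum_{v\in V}e^{f_v}A_v
+\pi\sum_{e\in E}e^{f_{e^+}}I(\ell_e,s_e,y,s)\Bigr).
\]
All summands are smooth, positive and definable, and they have admissible
logarithmic differential. The logarithmic differential of their sum is a convex
combination of these with definable weights, so it is admissible.

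By~\eqref{eq:glue} we have $f_{e^+}-\ell_es_e=f_{e^-}+O(1)$. So~\eqref{eq:J} shows
that $h(dz)\,e^{-\max f}$ is bounded below by a positive constant and is
$O(1+\|\ell\|)$. Finally $\max f=\delta_\Gamma(\ell)+O(1)$ by
Lemma~\ref{le:glue}.
\end{proof}

\section{Chern--Weil theory for tame metrics}\label{sec:CW}

This section concerns only the pair $(\oB,D)$, of dimension~$N$. Choose a smooth
metric on $\cO(D)$ such that the canonical section satisfies
$\rho:=-\log\|1_D\|^2\ge2$.

\subsection{Closedness and comparison}

\begin{Prop}\label{prop:compare}
Let $T$ be a smooth, closed and tame $(d,d)$-form on~$B$.
\begin{itemize}
\item[i)] The current $[T]$ on $\oB$ is closed.
\item[ii)] If $u$ is smooth on~$B$, $dd^cu$ is tame and $u=O(\log\rho)$, then
$[dd^cu\wedge T]$ is zero in cohomology.
\end{itemize}
\end{Prop}

\begin{proof}
For $R\ge1$ the function $\kappa_R=\kappa(\rho/R)$ has compact support in~$B$. We
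claim that the forms
\[
R\,d^c\kappa_R=\kappa'(\rho/R)\,d^c\rho,\qquad
R\,dd^c\kappa_R=\kappa''(\rho/R)\,\frac{d\rho}R\wedge d^c\rho
+\kappa'(\rho/R)\,dd^c\rho
\]
are uniformly tame. In a chart, $\rho$ differs from
$\rho_0=-\sum_{j\le r}\log|x_j|^2$ by a smooth function. So $d^c\rho$ is tame and
$dd^c\rho$ is smooth. Moreover $d\rho_0/R=-e^{\rho_0/R}\,d(e^{-\rho_0/R})$. Here
$e^{-\rho_0/R}$ is bounded and definable, and $e^{\rho_0/R}$ is uniformly bounded
on the support of $\kappa''(\rho/R)$. This proves the claim.

For i), it suffices to consider a smooth form $\phi$ on~$\oB$ of type
$(N-d,N-d-1)$ or of the conjugate type. By Stokes' theorem and for type reasons,
\[
\Bigl|\int\kappa_R\,T\wedge d\phi\Bigr|
=\Bigl|\int d\kappa_R\wedge T\wedge\phi\Bigr|
=4\pi\Bigl|\int d^c\kappa_R\wedge T\wedge\phi\Bigr| .
\]
This is $O(1/R)$ by Lemma~\ref{le:tame}. Dominated convergence gives
$\int T\wedge d\phi=0$.

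For ii), the current is closed by i). By Poincar\'e duality we have to show that
it vanishes on every closed smooth form of complementary degree. Only the
component~$\phi$ of type $(N-d-1,N-d-1)$ of such a form contributes, and it
satisfies $dd^c\phi=0$. Then $Q=T\wedge\phi$ satisfies $dd^cQ=0$. As $Q$ has type
$(N-1,N-1)$, we also have $d\kappa_R\wedge d^cQ=-d^c\kappa_R\wedge dQ$.
Integrating by parts twice,
\[
\int\kappa_R\,dd^cu\wedge Q=\int u\,dd^c(\kappa_RQ)
=\int u\,\bigl(dd^c\kappa_R\wedge Q-2\,d^c\kappa_R\wedge dQ\bigr).
\]
The forms $Q$ and $dQ=T\wedge d\phi$ are tame, and $u=O(\log 2R)$ on the support
of~$\kappa_R$. By Lemma~\ref{le:tame} the right hand side is $O(R^{-1}\log 2R)$.
The left hand side tends to $\int dd^cu\wedge Q$, which therefore vanishes.
\end{proof}

\subsection{The degree of a gradient map}
The next lemma explains the Euler characteristic in~\eqref{eq:w}. We call a
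function on~$\RR^r$ \emph{conical} if it is continuous, semialgebraic and
positively homogeneous of degree one.

\begin{Lemma}\label{le:degree}
Let $\Phi\colon\RR^r\to\RR$ be smooth and definable with bounded gradient, and
suppose that $\Phi-\delta$ is bounded for a conical function~$\delta$. Define
$w$ from~$\delta$ as in~\eqref{eq:w}. Then, up to a null set, $w$ is bounded and
has bounded support. For every polynomial~$P$ we have
\[
\int_{\RR^r}P(\nabla\Phi)\,\det(-\Hess\Phi)\,d\lambda=\int_{\RR^r}P(p)\,w(p)\,dp,
\]
and both integrals converge absolutely.
\end{Lemma}

\begin{proof}
For a regular value $p$ of $\nabla\Phi$, let $\deg(p)$ be the sum of the signs of
$\det(-\Hess\Phi)$ over its preimages. The number of preimages is bounded by
o-minimality, and it is zero for large~$|p|$. By Sard's theorem and change of
variables it suffices to show that $\deg(p)=w(p)$ almost everywhere.

Identify $\RR^r$ semialgebraically with an open ball. The limit values of
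$\nabla\Phi$ at infinity form the projection of the frontier of the graph
of~$\nabla\Phi$. So they form a set of dimension less than~$r$. Let $p$ be a
regular value outside this set. Then $F=\Phi-\langle p,\cdot\rangle$ is a Morse
function with finitely many critical points, and $|\nabla F|$ is bounded away
from zero outside a compact set.

Let $K>0$ exceed the absolute values of all critical values. The vector field
$\nabla F/|\nabla F|^2$ is bounded on $\{|F|\ge K\}$. Its flow deformation
retracts $\RR^r$ onto $\{F\ge-K\}$, and $\{F\ge K\}$ onto $\{F\ge K'\}$ for all
$K'\ge K$. The function $-F$ satisfies the Palais--Smale condition. So
$\{F\ge-K\}$ is obtained up to homotopy from $\{F\ge K\}$ by attaching one cell
for each critical point, of dimension its index for~$-F$ (see \cite{Pal63}).
Therefore
\[
\deg(p)=1-\chi(\{F\ge K\}).
\]

Let $F_0=\delta-\langle p,\cdot\rangle$ and $C=\sup|F-F_0|$. By homogeneity,
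$\{F_0>0\}$ deformation retracts onto $\{F_0\ge K'\}$ for every $K'>0$. In the
chain
\[
\{F_0\ge K+3C\}\subset\{F\ge K+2C\}\subset\{F_0\ge K+C\}\subset\{F\ge K\}
\]
the composition of any two consecutive inclusions is a homotopy equivalence.
Hence the middle inclusion induces an isomorphism in homology. This gives
$\chi(\{F\ge K\})=\chi(\{F_0>0\})$, as required.
\end{proof}

\subsection{The boundary formula}
For a component $Z$ of $D^{(r)}$ and $S\subset\{1,\dots,r\}$, let $Z_S$ be the
component of $D^{(|S|)}$ reached by forgetting the branches outside~$S$. We write
$\lambda_S=(\lambda_j)_{j\in S}$. A \emph{collared system} consists of smooth
definable functions $\Phi_Z\colon\RR^r\to\RR$ with bounded gradient, one for
each~$Z$, that are compatible with reordering the branches and satisfy
\begin{equation}\label{eq:collar}
\Phi_Z(\lambda)=\Phi_{Z_S}(\lambda_S)\qquad\text{if }\lambda_j\le1
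\text{ for all }j\notin S.
\end{equation}
The center of a chart, with its $r$ ordered branches, determines a
component~$Z$.

\begin{Prop}\label{prop:residue}
Let $(\Phi_Z)$ be a collared system and let $\delta_Z$ be any conical functions
such that $\Phi_Z-\delta_Z$ is bounded. Define $w_Z$ by~\eqref{eq:w}. Let $u$ be
a smooth function on~$B$ such that $dd^cu$ is tame and
\[
u=\delta_Z(-\log|x_1|^2,\dots,-\log|x_r|^2)+O(\log\rho)
\]
near the center of every chart. Then $[\exp(-dd^cu)]$ is closed and represents
\[
\sum_{r\ge0}\frac1{r!}\sum_{Z\subset D^{(r)}}\iota_*\int_{\RR^r}w_Z(p)\,
e^{-\langle p,\nu\rangle}\,dp .
\]
\end{Prop}

\begin{proof}
Closedness follows from Proposition~\ref{prop:compare}~i). To find the class we
replace $u$ by model functions~$u_R$ and let $R\to\infty$.

\emph{The model functions.} Cover $\oB$ by finitely many charts. Average the
functions $-\log|x_j|^2$ that belong to a given branch, first over the local
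groups and then with a smooth definable partition of unity. In a small chart
around any point we obtain functions
\[
\lambda_j=-\log|x_j|^2+\epsilon_j\qquad(j\le r)
\]
with $\epsilon_j$ smooth and definable, such that the germ of~$\lambda_j$ along
the $j$-th branch does not depend on the chart. The smooth form $dd^c\epsilon_j$
restricts on this branch to a globally defined Chern form of its normal bundle.
We denote it by~$\nu_j$ as well. Put
\[
u_R=R\,\Phi_Z(\lambda_1/R,\dots,\lambda_r/R).
\]
Cover $\oB$ by finitely many relatively compact subsets of these small charts.
Near a point in the closure of an overlap, the functions~$\lambda_j$ of the
branches through that point agree, and the other~$\lambda_j$ are bounded.
By~\eqref{eq:collar} and compactness, the local expressions thus define a smooth
function~$u_R$ on~$B$ for all large~$R$.

The functions $p_j=(\partial_j\Phi_Z)(\lambda/R)$ are bounded and definable in
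$(x,R)$. We have $d^cu_R=\sum_jp_j\,(d^c\epsilon_j-d\theta_j/2\pi)$, and so
\begin{equation}\label{eq:exp}
\exp(-dd^cu_R)=e^{-\langle p,\nu\rangle}\wedge\prod_{j=1}^r
\Bigl(1+dp_j\wedge\Bigl(\frac{d\theta_j}{2\pi}-d^c\epsilon_j\Bigr)\Bigr).
\end{equation}
These forms are uniformly tame. For fixed~$R$ we have $u-u_R=O(\log\rho)$, and
$(dd^cu)^d-(dd^cu_R)^d$ is the product of $dd^c(u-u_R)$ with a closed tame form.
By Proposition~\ref{prop:compare}~ii), the currents $[\exp(-dd^cu)]$ and
$[\exp(-dd^cu_R)]$ are cohomologous for every large~$R$.

\emph{The limit.} It remains to compute the weak limit of~\eqref{eq:exp}, which is
a local question. Replace $x_j$ by $\tilde x_j=x_je^{-\epsilon_j/2}$ for $j\le r$.
Near the center this gives smooth, definable and positively oriented
coordinates, in which $\lambda_j=-\log|\tilde x_j|^2$ and
$\arg\tilde x_j=\theta_j$. Let $\phi$ be a test form supported in a small
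polydisc for these coordinates. We split the polydisc into the regions
\[
U_{S,R}=\{\lambda_j>R\text{ for }j\in S,\ \ \lambda_j\le R\text{ for }j\notin S\},
\qquad S\subset\{1,\dots,r\}.
\]
On $U_{S,R}$ we have $p_j=0$ for $j\notin S$ and
$p_S=(\nabla\Phi_{Z_S})(\lambda_S/R)$, by~\eqref{eq:collar}. The product
of~\eqref{eq:exp} with~$\phi$ is there a finite sum of terms
\[
P(p_S)\,\bigwedge_{j\in S'}dp_j\wedge\bigwedge_{j\in S''}d\theta_j\wedge\alpha,
\qquad S''\subset S'\subset S,
\]
where the polynomial $P$ and the test form $\alpha$ do not depend on~$R$.

Let $\pi_S$ be the coordinate projection onto
$D_S=\{\tilde x_j=0\text{ for }j\in S\}$. The form
$\alpha-\pi_S^*(\alpha|_{D_S})$ lies in the ideal generated by $\re\tilde x_j$,
$\im\tilde x_j$ and their differentials, for $j\in S$. On $U_{S,R}$ we have
$|e^{R/2}\tilde x_j|<1$ for these~$j$. So this form, multiplied by $e^{R/2}$ and
extended by zero outside $U_{S,R}$, is uniformly tame. By Lemma~\ref{le:tame},
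replacing $\alpha$ by $\pi_S^*(\alpha|_{D_S})$ changes the integral over $U_{S,R}$
by $O(e^{-R/2})$.

After this replacement only the terms with $S''=S'=S$ contribute, because the
fibers of~$\pi_S$ have real dimension~$2|S|$. These fibers are oriented by
$\prod_{j\in S}(-d\lambda_j\wedge d\theta_j)$. Hence the integral of
$e^{-\langle p,\nu\rangle}\prod_{j\in S}(dp_j\wedge d\theta_j/2\pi)$ along them is
\[
\int_{(1,\infty)^S}e^{-\langle\nabla\Phi_{Z_S},\nu_S\rangle}
\det(-\Hess\Phi_{Z_S})\,d\lambda_S
=\int_{\RR^S}w_{Z_S}(p)\,e^{-\langle p,\nu_S\rangle}\,dp .
\]
Here we used Lemma~\ref{le:degree} and the fact that the determinant vanishes
outside $(1,\infty)^S$ by~\eqref{eq:collar}. The sets $\pi_S(U_{S,R})$ exhaust
$D_S$ up to a null set. We conclude that
\[
\lim_{R\to\infty}\int\exp(-dd^cu_R)\wedge\phi
=\sum_S\int_{D_S}\Bigl(\int_{\RR^S}w_{Z_S}(p)\,e^{-\langle p,\nu_S\rangle}dp\Bigr)
\wedge\phi .
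\]
Over the chart, $D^{(|S|)}$ contains one copy of $D_S$ for each of the $|S|!$
orderings of~$S$. This gives the stated formula.
\end{proof}

\section{Good enough, but not good}\label{sec:proofs}

We now combine the two preceding sections. Let $h_0$ be the $a_1$-th power of a
smooth hermitian metric on~$\LL_1$ over~$\oB$. Then $\Theta_0=-dd^c\log h_0$ is a
smooth representative of $a_1\psi_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u=\log(h/h_0)$, so that $\Theta=\Theta_0-dd^cu$. A small chart of~$\oB$ maps
holomorphically to the Kuranishi space of its central fiber. Each $t_e$ pulls
back to a unit times $\prod_jx_j^{k_{ej}}$, since it has no zeros outside~$D$.
Hence admissible forms pull back to admissible forms, and
$\ell_e=-\sum_jk_{ej}\log|x_j|^2+O(1)$. By Proposition~\ref{prop:area} and
Lemmas~\ref{le:f0} and~\ref{le:tame}, the form $dd^cu$ is tame and $u$ has the
asymptotics required in Proposition~\ref{prop:residue}. In particular $\Theta^d$
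is tame. So it has integrable coefficients, and $[\Theta^d]$ is closed by
Proposition~\ref{prop:compare}.

It remains to find a collared system at bounded distance from~$(\delta_Z)$. Define
$\Psi_Z$ on $\RR^r_{>0}$ in the same way as $\delta_Z$, but with $\max_vf^0_v$
replaced by $\log\sum_ve^{f^0_v}$. All edge lengths are positive on this domain.
By Lemma~\ref{le:f0}, the function $\Psi_Z$ is smooth and definable with bounded
gradient, and $0\le\Psi_Z-\delta_Z\le\log|V|$. Put
\[
\Phi_Z(\lambda)=\sum_{S\subset\{1,\dots,r\}}W_S(\lambda)\,\Psi_{Z_S}(\lambda_S),
\qquad
W_S=\prod_{j\in S}(1-\kappa(\lambda_j))\prod_{j\notin S}\kappa(\lambda_j).
\]
These functions are smooth and definable, compatible with reordering, and
satisfy~\eqref{eq:collar}. On the support of~$W_S$ we have $\lambda_j\ge1$ for
$j\in S$ and $\lambda_j^+\le2$ for $j\notin S$. By Lemma~\ref{le:f0}, the function
$\delta_Z$ is Lipschitz and restricts to $\delta_{Z_S}$ on~$\RR^S$. So
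$\Psi_{Z_S}-\delta_Z$ is bounded on the support of~$W_S$. Since $\sum_SW_S=1$, both
$\Phi_Z-\delta_Z$ and
\[
\nabla\Phi_Z=\sum\nolimits_SW_S\nabla\Psi_{Z_S}
+\sum\nolimits_S(\Psi_{Z_S}-\delta_Z)\nabla W_S
\]
are bounded.

Now~\eqref{eq:main} follows by multiplying the formula in
Proposition~\ref{prop:residue} with $\exp\Theta_0$. The hypotheses of that
proposition are stable under real linear combinations, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Choose smooth metrics on the bundles $\cO(D_j)$ and let
$u'=u+\sum_jc_j\log\|1_{D_j}\|^2$. Then $\Theta+dd^cu'$ extends to a smooth
representative of~$\xi$. Give each branch the coefficient~$c_j$ of its irreducible
component. Proposition~\ref{prop:residue} applies to~$u'$ with
\[
\delta'_Z=\delta_Z-\sum\nolimits_jc_j\lambda_j^+,\qquad
\Phi'_Z=\Phi_Z-\sum\nolimits_jc_j\lambda_j(1-\kappa(\lambda_j)).
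\]
Let $w'_Z$ be the weight of~$\delta'_Z$. If $r\ge1$ and $\delta_Z$ is linear on
$\RR^r_{\ge0}$, then $\delta'_Z=0$. In this case $w'_Z(p)=0$ for $p\ne0$, because a
half-space is contractible. Linearity is automatic for $r=1$. Therefore
\begin{equation}\label{eq:second}
\sum_{d\ge0}\frac{[\Theta^d]}{d!}=e^\xi\Bigl(1+\sum_{r\ge2}\frac1{r!}
\sum_{Z\subset D^{(r)}}\iota_*\int_{\RR^r}w'_Z(p)\,e^{-\langle p,\nu\rangle}dp\Bigr),
\end{equation}
and the first two claims follow.

Now suppose that the family factors through the incidence variety
compactification. In a chart, a generator~$q$ of $\cO(-1)$ is a family of stable
$k$-differentials with poles of order less than~$k$ at the marked points, and it
does not vanish identically on any fiber. Its area is thus bounded away from
zero. The area is also $O(\rho)$, since $|q|^{2/k}\le C|d\zeta_+/\zeta_+|^2$ on the
necks and the thick parts contribute a bounded amount.

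The coefficient $c$ of $z^{m_1}dz^k$ in~$q$ is holomorphic and has no zeros
on~$B$. So it is a unit times a monomial $\prod_jx_j^{d_j}$.
Comparing~\eqref{eq:areaq} with Proposition~\ref{prop:area} and using
homogeneity, we get $k\delta_Z(\lambda)=\sum_jd_j\lambda_j$ on $\RR^r_{\ge0}$. Thus
$\delta_Z$ is linear there and $d_j=kc_j$. Globally, $c$ is a map
$\cO(-1)\to\LL_1^{\otimes(k+m_1)}$ with divisor $\sum_jkc_jD_j$. This gives
$c_1(\cO(-1))=k\xi$, a relation that goes back to \cite{Sau19,Sau20}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
i) There are two stable graphs of type $(1,2)$ with two edges. One consists of a
loop and a bridge, and $\delta_\Gamma$ is the length of the bridge. The other,
$\Gamma_0$, has two parallel edges, and
$\delta_{\Gamma_0}=\beta\ell_1\ell_2/(\ell_1+\ell_2)$. Both functions are concave.
So for $Z\subset D^{(2)}$ the function $\delta'_Z$ is concave and non-negative on
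the open positive quadrant and zero elsewhere.

Consequently $\{\delta'_Z>\langle p,\cdot\rangle\}$ is the union of the half-plane
$\{\langle p,\cdot\rangle<0\}$ and the open convex cone
$C_p=\{\lambda\in\RR^2_{>0}:\delta'_Z(\lambda)>\langle p,\lambda\rangle\}$. These two
sets meet if some $p_j$ is negative, and they are disjoint if $p\in\RR^2_{>0}$. Up
to a null set, $w'_Z(p)$ therefore equals $-1$ if $p\in\RR^2_{>0}$ and
$C_p\neq\emptyset$, and it is zero otherwise. In particular $\int w'_Z\le0$, with
equality only if $\delta'_Z=0$.

Take a sequence in $\cM_{1,2}$ that converges to the curve with dual
graph~$\Gamma_0$ and along which $\ell_1/\ell_2$ has an irrational limit. It
accumulates at a point of~$\oB$. At this point the integer matrix $(k_{ej})$ must
have rank two. Since $\delta_{\Gamma_0}$ is not linear on any open cone,
$\delta'_Z\neq0$ there. The inequality now follows from~\eqref{eq:second}.

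To compute the integral, take $\oB=\oM_{1,2}$. Then $\xi=(1+\beta)\psi_1-[D_0]$,
where $D_0$ is the divisor of curves with a rational tail. We have
$\psi_1^2=\frac1{24}$, $\psi_1[D_0]=0$ and $[D_0]^2=-\frac1{24}$. For~$\Gamma_0$ and
$p\in\RR^2_{>0}$, the cone $C_p$ is non-empty exactly if
$\sqrt{p_1}+\sqrt{p_2}<\sqrt\beta$. This region has area $\beta^2/6$. Since
$|\Aut\Gamma_0|=2$, formula~\eqref{eq:second} gives
\[
\int_{\cM_{1,2}}\Theta^2=\frac{(1+\beta)^2-1}{24}-\frac{\beta^2}6
=\frac{2\beta-3\beta^2}{24}.
\]

ii) We show that the obstruction found in \cite[Section~4]{CMZ} on the multi-scale
space survives on any other compactification. Near the given boundary point, fix
all perturbed period coordinates except the level parameter~$t$ and the
parameter~$x$ of the horizontal node. By \cite[Proposition~4.3]{CMZ}, a generator
of $\cO(-1)$ has area
\begin{equation}\label{eq:shape}
A=A_0+|t|^{2l}\bigl(A_1-R_1\log|t|-R_2\log|x|\bigr)
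\end{equation}
on this bidisc, where $l\ge1$, the four functions $A_i$, $R_i$ are smooth, and
$A_0,R_2>0$.

Let $\oB'$ be a compactification as in the statement. The bidisc maps
meromorphically to its coarse space, so the map is given in homogeneous
coordinates by finitely many convergent power series in $(t,x)$. Replace $x$
by~$t^Kx$. For large~$K$ each non-zero series becomes a monomial times a unit, and
one of these monomials divides all the others. The map is then holomorphic near
the origin. After replacing $t$ and $x$ by suitable powers it lifts to an orbifold
chart of~$\oB'$. These substitutions preserve the shape~\eqref{eq:shape}.

Suppose that the metric is good on~$\oB'$. The squared norm of a local generator of
the extension pulls back to $|\varphi|^2A^k$, with $\varphi$ holomorphic and
invertible on $\{tx\ne0\}$. By goodness this function and its inverse have at most
logarithmic growth, and the same holds for~$A$. So $\varphi$ extends to a unit.
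Goodness also bounds the connection form in the local Poincar\'e metric, and this
bound pulls back by the Schwarz--Pick lemma. Hence
$t\,\partial_t\log A=O(1/|\log|t||)$ near the origin. But along the curve
$-|t|^{2l}\log|x|=1$, as $t\to0$, formula~\eqref{eq:shape} gives
\[
t\,\partial_t\log A\longrightarrow\frac{l\,R_2(0)}{A_0(0)+R_2(0)}>0,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{BBHJ22}

\bibitem[ACG11]{ACG11} E.~Arbarello, M.~Cornalba, P.~Griffiths,
\emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[Alu16]{Alu16} P.~Aluffi, \emph{Segre classes as integrals over
polytopes}, J. Eur. Math. Soc. 18 (2016).

\bibitem[BBHJ22]{BBHJ22} A.~M. Botero, J.~I. Burgos Gil, D.~Holmes, R.~de~Jong,
\emph{Chern--Weil and Hilbert--Samuel formulae for singular hermitian line
bundles}, Doc. Math. 27 (2022), arXiv:2112.09007.

\bibitem[BKK16]{BKK16} J.~I. Burgos Gil, J.~Kramer, U.~K\"uhn, \emph{The
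singularities of the invariant metric on the Jacobi line bundle}, in: Recent
advances in Hodge theory, Cambridge Univ. Press, 2016.

\bibitem[CMZ24]{CMZ} M.~Costantini, M.~M\"oller, J.~Zachhuber, \emph{The area is
a good enough metric}, Ann. Inst. Fourier 74 (2024), arXiv:1910.14151.

\bibitem[DM94]{DM94} L.~van den Dries, C.~Miller, \emph{On the real exponential
field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem[Dri98]{Dri98} L.~van den Dries, \emph{Tame topology and o-minimal
structures}, Cambridge Univ. Press, 1998.

\bibitem[HdJ15]{HdJ15} D.~Holmes, R.~de~Jong, \emph{Asymptotics of the N\'eron
height pairing}, Math. Res. Lett. 22 (2015).

\bibitem[HLTV11]{HLTV11} R.~Hardt, P.~Lambrechts, V.~Turchin, I.~Voli\'c,
\emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. 11
(2011).

\bibitem[KN18]{KN18} V.~Koziarz, D.-M. Nguyen, \emph{Complex hyperbolic volume
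and intersection of boundary divisors in moduli spaces of pointed genus zero
curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), arXiv:1601.05252.

\bibitem[KN20]{KN20} V.~Koziarz, D.-M. Nguyen, \emph{Variation of Hodge structure
and enumerating tilings of surfaces by triangles and squares}, arXiv:2007.04185.

\bibitem[KT93]{KT93} Y.~Karshon, S.~Tolman, \emph{The moment map and line bundles
over presymplectic toric manifolds}, J. Differential Geom. 38 (1993).

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Hirzebruch's proportionality theorem in
the non-compact case}, Invent. Math. 42 (1977).

\bibitem[Ngu23]{Ngu23} D.-M. Nguyen, \emph{Intersection theory and volumes of
moduli spaces of flat metrics on the sphere}, with an appendix by V.~Koziarz and
D.-M. Nguyen, arXiv:2307.01728.

\bibitem[Ngu25]{Ngu25} D.-M. Nguyen, \emph{On the volumes of linear subvarieties
in moduli spaces of projectivized Abelian differentials}, Math. Ann. (2025),
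arXiv:2209.12815.

\bibitem[Pal63]{Pal63} R.~Palais, \emph{Morse theory on Hilbert manifolds},
Topology 2 (1963).

\bibitem[Sau19]{Sau19} A.~Sauvaget, \emph{Cohomology classes of strata of
differentials}, Geom. Topol. 23 (2019).

\bibitem[Sau20]{Sau20} A.~Sauvaget, \emph{Volumes of moduli spaces of flat
surfaces}, arXiv:2004.03198.

\bibitem[Tro86]{Tro86} M.~Troyanov, \emph{Les surfaces euclidiennes \`a
singularit\'es coniques}, Enseign. Math. 32 (1986).

\bibitem[TWZ26]{TWZ26} H.~Tan, X.~Wang, Y.~Zhang, \emph{Weil--Petersson volumes
for arbitrary cone angles}, arXiv:2612.48371.

\bibitem[Vee93]{Vee93} W.~A. Veech, \emph{Flat surfaces}, Amer. J. Math. 115
(1993).

\end{thebibliography}

\end{document}
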